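# Free energy differences: a nonlinear phase mapping with overlap at exponentially large system sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

The free energy difference between two crystals can be sampled directly if one has a mapping that takes typical configurations of one phase to typical configurations of the other. Acharya's Fourier space mapping does this exactly for harmonic crystals. With anharmonicity it leaves a work variance of order $NT$, for $N$ particles at temperature $T$. We show that, in general, no affine mapping retains any overlap once $NT$ is large.

We then construct explicit nonlinear mappings from the first $k$ loops of the effective action. For uniformly convex crystals with smooth local interactions we prove that the work is sub-Gaussian in both phases, with variance at most $C_kNT^{2k+1}$. For analytic interactions, the best choice of $k$ gives $CNTe^{-c/T}$. The overlap then tends to one even when $N$ is exponentially large in $1/T$. The constants do not depend on $N$, and acoustic phonons are allowed.

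The same construction applies to path integrals, uniformly in the number of time slices. It also covers phonon-stable Lennard-Jones crystals confined to their basins, with $e^{-c/T^a}$ for any $a<1$ in place of $e^{-c/T}$.

## 1 Introduction

Which of two crystal structures is stable is decided by their free energy difference (FED). A simulation started in one structure stays there, so the FED cannot be read off from the times spent in the two. The lattice switch [1] avoids this difficulty by mapping configurations of one phase directly onto the other. Its efficiency depends on the *overlap* between the mapped configurations and those typical of the second phase.

Acharya [2] showed that the overlap depends strongly on the coordinates which the mapping matches. His Fourier space mapping (FSM) matches normal modes and is perfect in the harmonic limit. He also identified two limitations. First, the fluctuations of the work decay only as $\sqrt T$, while the anharmonic signal decays as $T$. Second, for quantum crystals the zero point motion keeps the system anharmonic at $T=0$.

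Here we remove the anharmonic fluctuations to every order, with error bounds that hold at all system sizes. Section 2 formulates the problem and reviews earlier methods. Section 3 constructs the mapping, section 4 treats estimators and sampling strategies, and section 5 treats classical and quantum crystals. The longer derivations are in the appendices. We set $k_B=1$ and $\beta=1/T$.

## 2 Review

### 2.1 Formulation of the problem

Phase $\gamma\in\{A,B\}$ has density $\pi_\gamma=e^{-S_\gamma}/Z_\gamma$ on $\mathbb R^n$. We use normal mode coordinates $v$, scaled so that the harmonic part of each action $S_\gamma$ is $\frac12|v|^2$. In these coordinates the FSM is the identity. The ground state and harmonic parts of the FED are known exactly, and it remains to estimate $\mathcal R=Z_B/Z_A$.

A phase mapping is a diffeomorphism $\Phi$ of $\mathbb R^n$. Its work is

$$M(v)=S_B(\Phi(v))-S_A(v)-\ln|\det\Phi'(v)|. \tag{1}$$

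The pull-back of $\pi_B$ under $\Phi$ is $q=\pi_Ae^{-M}/\mathcal R$. Hence $\mathcal R=\langle e^{-M}\rangle_A$ for every $\Phi$ [3].

### 2.2 The overlap problem

Following [2, 4], we measure overlap by

$$\tilde O=\int\frac{2\pi_Aq}{\pi_A+q}\,dv. \tag{2}$$

Since $q/\pi_A$ is a function of $M$, this equals the overlap parameter of the two work distributions.

For the FSM, the mean and variance of $M$ are of order $T$ [2], and both are extensive. One might hope to do better with renormalised frequencies, shifted lattice sites or a different pairing of modes. Every such mapping is affine, and the following example (appendix D) shows the limit of this class.

**Proposition 1.** *Let $A$ be a free chain with $N$ bonds of energy $\frac12d^2+\frac12(d-\sin d)$, where $d$ is the bond extension. Let $B$ be the harmonic chain. There are $c,T_0>0$ such that, for all $T\le T_0$ and all $N$, every affine phase mapping has $\tilde O\le e^{-cNT}$.*

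### 2.3 Review of methods

**Harmonic methods.** General invertible mappings were introduced into free energy perturbation by Jarzynski [3], and were extended to flows in [5]. Harmonically targeted perturbation and harmonically mapped averaging [6], including the path integral version [7], use mappings that are exact for a harmonic reference.

**Learned mappings.** Normalising flows give accurate FEDs for atomic solids [8, 9]. Their overlap is measured after training. We know of no bound on it in terms of $N$ and $T$.

**Explicit nonlinear mappings.** The closest rigorous result we know is that of Katsevich and Katsevich [10]. They transport a Gaussian to a density proportional to $e^{-\lambda f}$ in dimension $d$ by polynomial maps, with total variation error $O(d^{L+1}/\lambda^L)$ at order $L$. They need no locality. For a crystal their bound is $N(NT)^L$, so that it requires $NT\ll1$ at every order. Expansions of energies and correlations that are uniform in the dimension have a longer history [11].

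**Flow equations.** Lüscher's trivialising maps [12] are built from a power series in the flow time. The heat flow of Kim and Milman [13] gives an exact transport, which is governed by Polchinski's equation [14, 15]. Its velocity field, however, involves an integral as hard as $Z$. Renormalisation group equations have recently been used to design samplers numerically [16, 17]. In particular, [17] obtains velocity fields from the Wetterich equation [18].

### 2.4 Looking forward

We use the flow of [13], with a velocity computed from a truncated solution of the Wetterich equation. The error is controlled by a weighted form of the Mingo–Speicher bound for graph sums [19]. Those ingredients are known. Our contribution is the truncated mapping and the proof that its work has a small global Lipschitz constant. For classical crystals the outcome is as follows.

| Mapping | Bound | Sizes for which $\tilde O\to1$ |
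|---|---|---|
| Affine, including the FSM | $\tilde O\le e^{-cNT}$ in Proposition 1 | at best $N\ll T^{-1}$ in general |
| Polynomial, order $L$ [10] | total variation $\lesssim N(NT)^L$ | $N\ll T^{-L/(L+1)}$ |
| One loop (this work) | $1-\tilde O\le CNT^3$ | $N\ll T^{-3}$ |
| $k$ loops | $1-\tilde O\le C_kNT^{2k+1}$ | $N\ll T^{-2k-1}$ |
| Best $k$, analytic interactions | $1-\tilde O\le CNTe^{-c/T}$ | $N\le e^{c/T}$ |

## 3 Tuning the representation

### 3.1 The model system

We treat one phase at a time and drop its label. Let

$$S(v)=\tfrac12|v|^2+U(v),\qquad U(v)=\sum_{x\in X}\tau\,w_x(L_xv). \tag{3}$$

Here $X$ is a finite set of sites, each of weight $\tau>0$, and $\mathcal V=\tau|X|$. The linear map $L_x:\mathbb R^n\to\mathbb R^m$ gives the local strain, and has rows $p_{x,1},\dots,p_{x,m}$. Primes denote derivatives in $\mathbb R^n$, and $\|\cdot\|$ is the operator norm. We make three assumptions.

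- **(H1) Convexity.** $S''\ge\alpha I$, with $0<\alpha\le1$.
- **(H2) Harmonic stability.** $\sum_x\tau|L_xv|^2\le|v|^2$ for all $v$, and $|p_{x,a}|^2\le\Theta$ for all $x,a$.
- **(H3) Smoothness.** Every partial derivative of $w_x$ of order $r\ge2$ is bounded by $b^r(r!)^\sigma$, where $b,\sigma\ge1$.

The small parameter $\Theta$ bounds the harmonic variance of a local strain. Section 5 shows that a crystal has $\mathcal V=\beta N$, with $\Theta=T$ classically and $\Theta=T+\hbar\omega_{\max}$ in the quantum case. We do not assume periodicity, a phonon gap or decay of correlations.

The case $\sigma=1$ is that of analytic interactions, and includes the chain of Proposition 1. For fixed $k$, only derivatives up to order $2k+3$ enter the bounds. We write

$$\rho=2\sigma-1.$$

Unless stated otherwise, $C,c,C_0,C_1,C_2$ are positive constants depending only on $\alpha,b,m,\sigma$.

### 3.2 Constructing the transformation

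If $e^{-V_s}$ were the convolution of $e^{-U}$ with a Gaussian of variance $s$, then Eq. (8) below would be the exact transport of [13]. We approximate $V_s$ through its Legendre transform, the effective action. The advantage is that the effective action contains only *bridgeless* graphs, meaning those which stay connected when any one edge is removed. Such graphs can be bounded without any decay of the phonon propagator.

**The effective action.** For $s\in[0,1]$ and $\varphi\in\mathbb R^n$ define

$$\mathbf G=s\,(I+sU''(\varphi))^{-1}.$$

By (H1), $I+sU''=(1-s)I+sS''\ge\alpha I$, so $\|\mathbf G\|\le1/\alpha$.

Graphs may have multiple edges and self-loops. A connected graph $g$ with $n_V$ vertices and $n_E$ edges has $\ell=n_E-n_V+1$ loops. Its amplitude $A_g$ is obtained by placing the tensor $-U^{(r)}(\varphi)$ at each vertex of degree $r$ and contracting along each edge with $\mathbf G$. Put

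$$\Gamma_0=U,\qquad\Gamma_1=\tfrac12\ln\det(I+sU''),\qquad\Gamma_\ell=-\sum_g\frac{A_g}{|\mathrm{Aut}\,g|}\quad(\ell\ge2). \tag{4}$$

The last sum is over the finitely many connected bridgeless graphs with $\ell$ loops and all degrees at least three. This is the usual loop expansion [20]. For example, when $n=1$,

$$\Gamma_2=\tfrac18U^{(4)}\mathbf G^2-\tfrac1{12}(U''')^2\mathbf G^3.$$

Fix $k\ge1$. We define the truncated effective action and its *defect* by

$$\Gamma=\sum_{\ell=0}^k\Gamma_\ell,\qquad D_s=\partial_s\Gamma-\tfrac12\mathrm{Tr}\big[\Gamma''(I+s\Gamma'')^{-1}\big]. \tag{5}$$

The equation $D_s=0$ is the Wetterich equation.

**The flow.** Let $\varphi_s(y)$ be the solution of

$$\varphi+s\nabla\Gamma(\varphi)=y, \tag{6}$$

and set

$$V_s(y)=\Gamma(\varphi)+\tfrac s2|\nabla\Gamma(\varphi)|^2\quad\text{at }\varphi=\varphi_s(y). \tag{7}$$

Define $\Psi(\xi)=y_1$, where

$$\frac{dy_t}{dt}=-(\nabla V_{1-t^2})(t\,y_t),\qquad y_0=\xi,\qquad0\le t\le1. \tag{8}$$

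**The phase mapping.** We carry out this construction for each phase and take

$$\Phi=\Psi_B\circ\Psi_A^{-1}. \tag{9}$$

It uses only derivatives of the potentials, and needs neither samples nor training. For harmonic crystals $U=0$, and $\Phi$ reduces to the FSM.

### 3.3 Analytic results

The essential estimate is derived in appendices A–C.

**Lemma 2.** *There is a constant $C_1$ such that, if*

$$\varepsilon:=C_1k^\rho\Theta\le\tfrac12, \tag{10}$$

*then for all $s\in[0,1]$ and all $\varphi$,*

$$\|\Gamma''-U''\|\le\frac\alpha2,\qquad\|\Gamma''\|\le C,\qquad|D_s|\le C\,\mathcal V\,\Theta\,\varepsilon^k,\qquad|\nabla D_s|\le C\sqrt{\mathcal V}\,\Theta\,\varepsilon^k.$$

Condition (10) does not involve the system size.

**Theorem 3.** *Assume (H1)–(H3) and (10). Then $\Psi$ is a diffeomorphism, both $\Psi$ and $\Psi^{-1}$ are $C$-Lipschitz, and*

$$S(\Psi(\xi))-\ln\det\Psi'(\xi)=\tfrac12|\xi|^2+f+r(\xi). \tag{11}$$

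*Here $f=V_1(0)$ is a constant, and for every $\xi\in\mathbb R^n$,*

$$|r(\xi)|\le C\,\mathcal V\,\Theta\,\varepsilon^k,\qquad|\nabla r(\xi)|\le C\sqrt{\mathcal V}\,\Theta\,\varepsilon^k. \tag{12}$$

*Proof.* Lemma 2 gives $I+s\Gamma''\ge\frac\alpha2I$. The left side of (6) is therefore the gradient of a uniformly convex function. So $\varphi_s(y)$ exists, is unique, is smooth in $(s,y)$ and is $2/\alpha$-Lipschitz in $y$.

Differentiating (6) and (7) gives

$$dV=\nabla\Gamma\cdot dy+\big(\partial_s\Gamma-\tfrac12|\nabla\Gamma|^2\big)\,ds.$$

Consequently $\nabla V_s=\nabla\Gamma$ and $V_s''=\Gamma''(I+s\Gamma'')^{-1}$, with the right sides evaluated at $\varphi_s(y)$. Moreover,

$$\partial_sV_s+\tfrac12|\nabla V_s|^2-\tfrac12\mathrm{Tr}\,V_s''=D_s(\varphi_s(y)). \tag{13}$$

Since $\|V_s''\|\le C$, the flow (8) exists globally. By Gronwall's inequality, it is $C$-Lipschitz between any two times, in either direction.

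Now define the intermediate actions

$$H_t(y)=\tfrac12|y|^2+V_{1-t^2}(ty). \tag{14}$$

At $s=0$ every $\Gamma_\ell$ with $\ell\ge1$ vanishes, so $H_1=S$. Also $H_0=\frac12|y|^2+f$. Put $s=1-t^2$. Using $\dot y=-\nabla V$ and Liouville's formula for the Jacobian,

$$\begin{aligned}\frac d{dt}\Big[H_t(y_t)-\ln\det\frac{\partial y_t}{\partial\xi}\Big]&=y\cdot\dot y-2t\,\partial_sV+\nabla V\cdot(y+t\dot y)+t\,\mathrm{Tr}\,V''\\&=-2t\,D_s(\varphi_s(ty_t)).\end{aligned} \tag{15}$$

Integration gives (11), with

$$r(\xi)=-\int_0^12t\,D_{1-t^2}\big(\varphi_{1-t^2}(ty_t)\big)\,dt.$$

The argument of $D$ is a $C$-Lipschitz function of $\xi$, so (12) follows from Lemma 2. ∎

## 4 Estimators and sampling strategies

### 4.1 The overlap

We use the Bakry–Émery concentration inequality [21]. It states that if $H''\ge\alpha I$ and $F$ is $\Lambda$-Lipschitz, then under the density proportional to $e^{-H}$,

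$$\big\langle e^{\lambda(F-\langle F\rangle)}\big\rangle\le e^{\lambda^2\Lambda^2/(2\alpha)}\qquad(\lambda\in\mathbb R). \tag{16}$$

**Theorem 4.** *Let both phases satisfy (H1)–(H3) with the same parameters, and assume (10). Let $\Phi$ be the mapping (9). There is a constant $C_2$ such that, with*

$$\boxed{\;\Sigma^2=C_2\,\mathcal V\,\Theta^2\,(C_1k^\rho\Theta)^{2k},\;} \tag{17}$$

*the following hold.*

1. *In either phase, $\langle e^{\lambda(M-\langle M\rangle)}\rangle\le e^{\lambda^2\Sigma^2/2}$ for all real $\lambda$. In particular, $\mathrm{Var}\,M\le\Sigma^2$.*
2. *The average of $e^{-M}$ over $n_s$ independent samples of phase $A$ is an unbiased estimator of $\mathcal R$. Its relative variance is at most $(e^{2\Sigma^2}-1)/n_s$.*
3. *The overlap satisfies $\tilde O\ge1-\tanh\Sigma^2\ge1-\Sigma^2$.*
4. *The total variation distance between $\pi_A$ and $q$ is at most $\Sigma/2$. Thus, when the phases are given equal weight, a phase switch has mean acceptance probability at least $1-\Sigma/2$.*

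*If $\Theta\le1/(eC_1)$, the choice $k=\lfloor(eC_1\Theta)^{-1/\rho}\rfloor$ is admissible and gives*

$$\Sigma^2\le C\,\mathcal V\,\Theta^2\exp\big(-c\,\Theta^{-1/\rho}\big). \tag{18}$$

*Proof.* Let $\xi=\Psi_A^{-1}(v)=\Psi_B^{-1}(\Phi(v))$. Subtracting the two versions of (11) gives

$$M=f_B-f_A+r_B(\xi)-r_A(\xi).$$

By Theorem 3, $M$ is $C\sqrt{\mathcal V}\Theta\varepsilon^k$-Lipschitz, whether regarded as a function of $v$ or of $\Phi(v)$. Part 1 follows from (16).

Let $Y=e^{-M}/\mathcal R=q/\pi_A$. Jensen's inequality gives $\mathcal R\ge e^{-\langle M\rangle_A}$. Part 1 with $\lambda=-2$ then gives $\langle Y^2\rangle_A\le e^{2\Sigma^2}$, which proves part 2.

By the Cauchy–Schwarz inequality,

$$1=\langle Y\rangle_A^2\le\Big\langle\frac Y{1+Y}\Big\rangle_A\langle Y+Y^2\rangle_A\le\frac{\tilde O}2\,\big(1+e^{2\Sigma^2}\big).$$

This is part 3.

The relative entropy of $\pi_A$ with respect to $q$ is $\langle M\rangle_A+\ln\mathcal R$. By part 1 with $\lambda=-1$, it is at most $\Sigma^2/2$. Pinsker's inequality gives the distance in part 4, and the mean acceptance probability is $\int\min(\pi_A,q)$.

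Finally, the stated choice of $k$ makes $\varepsilon\le1/e$, so that $\varepsilon^{2k}\le e^{-2k}$. This gives (18). ∎

For a classical crystal $\mathcal V\Theta^2=NT$, and we obtain the last three rows of the table in section 2.4.

Theorem 4 also resolves the signal to noise problem of [2]. Suppose that $\ln\mathcal R$ has a non-zero term of order $NT$. For the FSM, the ratio of single-sample noise to signal is of order $(NT)^{-1/2}$, which diverges on cooling. For the mapping (9) it is at most of order $N^{-1/2}T^{k-1/2}$, which vanishes already at one loop.

### 4.2 The multihamiltonian strategy

When $\Sigma$ is large, we can combine the mapping with the multihamiltonian strategy of [2].

Split $[0,1]$ into $J$ equal intervals. Pass from $H^A_1=S_A$ down to $H^A_0$, and then from $H^B_0$ up to $H_1^B=S_B$. The two middle actions differ by the known constant $f_B-f_A$. For each of the $2J$ steps, draw an independent replica from the initial action of that step and transport it by the flow (8). Let $M$ be $f_B-f_A$ plus the sum of the $2J$ works.

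**Corollary 5.** *For this composite system $\langle e^{-M}\rangle=\mathcal R$, and parts 1–4 of Theorem 4 hold with $\Sigma^2$ replaced by $C\Sigma^2/J$.*

*Proof.* The ratios of partition functions telescope. Each intermediate action is uniformly convex, because Lemma 2 gives

$$H_t''=I+t^2V_s''=(I+\Gamma'')(I+s\Gamma'')^{-1}\ge cI.$$

By (15), the work of each step is $C\Sigma/J$-Lipschitz as a function of either endpoint. Apply (16) to each replica and multiply the $2J$ bounds. This gives part 1, and the other parts follow as before. ∎

Thus, at any system size, a relative root mean square error $\eta\le1$ in $\mathcal R$ requires only $O(1+\Sigma^2/\eta^2)$ independent configurations.

### 4.3 Computational cost

Suppose that $n=O(|X|)$, as it is for crystals. At one loop,

$$\partial_e\partial_{e'}\Gamma_1=\tfrac12\mathrm{Tr}\big(\mathbf G\,\partial_e\partial_{e'}U''\big)-\tfrac12\mathrm{Tr}\big(\mathbf G\,\partial_eU''\,\mathbf G\,\partial_{e'}U''\big).$$

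Once the numbers $p_{x,a}\cdot\mathbf Gp_{x',a'}$ have been tabulated, this is a sum over sites and pairs of sites. Hence $\Gamma$, its first two derivatives and the defect cost $O(|X|^3)$ operations. At $k\ge2$ loops the graphs required have at most $2k$ vertices, and direct summation costs $O_k(|X|^{2k})$. Eq. (6) is a convex minimisation whose condition number does not depend on the system size.

The theorems concern the exact flow. A numerical integrator introduces no bias provided that it is invertible and its own Jacobian is used in (1). Euler steps shorter than $1/\sup\|V_s''\|$ are invertible. We have not bounded the additional variance due to a finite step.

## 5 Classical and quantum crystals

### 5.1 The path integral formulation

Consider $N$ distinguishable particles of mass $\mu$, with the centre of mass removed. Let the excitation energy be

$$\mathcal E(u)=\sum_{j=1}^NW_j(\mathbf d_ju),$$

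where $\mathbf d_ju\in\mathbb R^m$ lists the displacements of the neighbours of particle $j$ relative to that particle. Suppose that $\mathcal E(0)=0$ and $\nabla\mathcal E(0)=0$.

We call the crystal *phonon-stable* if its dynamical matrix $K=\mathcal E''(0)$ is positive definite and satisfies

$$u\cdot Ku\ge\kappa\sum_j|\mathbf d_ju|^2,$$

with $\kappa>0$ independent of $N$. This allows acoustic modes, since only relative displacements appear on the right. We rescale $\mathbf d_j$ so that $\kappa=1$.

With $P$ time slices and $\tau=\beta/P$, the primitive action is

$$S=\sum_{i=1}^P\Big[\frac\mu{2\hbar^2\tau}|u_{i+1}-u_i|^2+\tau\,\mathcal E(u_i)\Big],\qquad u_{P+1}=u_1.$$

The classical crystal is the case $P=1$. Choose $v$ so that the whole harmonic action, including the springs, is $\frac12|v|^2$. Take $x=(j,i)$ and $L_xv=\mathbf d_ju_i$. Let $w_x$ be $W_j$ minus its Taylor polynomial of degree two. Then (3) holds with $\mathcal V=\beta N$, and

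$$\sum_x\tau|L_xv|^2\le\sum_i\tau\,u_i\cdot Ku_i\le|v|^2.$$

To find $\Theta$, consider a mode of $K$ with eigenvalue $\mu\omega^2$. Its harmonic variance in one time slice is

$$T\sum_{-P/2<l\le P/2}\frac1{\mu(\omega^2+\nu_l^2)},\qquad\nu_l=\frac2{\hbar\tau}\Big|\sin\frac{\pi l}P\Big|\ge\frac{4T|l|}\hbar.$$

Comparing the sum with an integral bounds this by $(T+\frac\pi4\hbar\omega)/(\mu\omega^2)$. Each row $d$ of $\mathbf d_j$ has $d\cdot K^{-1}d\le1$, by phonon stability. Therefore (H2) holds with

$$\Theta=T\quad(P=1),\qquad\Theta=T+\hbar\omega_{\max}\quad(\text{every }P).$$

If $\mathcal E''\ge\alpha K$, then (H1) holds. If the $W_j$ satisfy the derivative bounds of (H3), then so do the $w_x$, with a larger $b$. Under these conditions and (10), Theorem 4 gives

$$\Sigma^2\le C_k\,\beta N\,(T+\hbar\omega_{\max})^{2k+2},$$

**uniformly in $P$**. Zero point anharmonicity is thus removed order by order, in the same way as thermal anharmonicity. The factor $\beta N$ is the space-time volume, and it still grows as $T\to0$.

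### 5.2 The Lennard-Jones system

Lennard-Jones energies are not globally convex, and a phase must be defined by its basin. Consider a periodic, phonon-stable crystal with $n_c$ atoms per cell and a fixed list of interacting neighbours. Its functions $W_j$ are analytic near zero. Define the basin by

$$\mathcal B=\{v:|L_xv|\le\delta\text{ for all }x\},$$

where $\delta$ is small and independent of $N$, $P$ and $T$. In this subsection, constants may also depend on the crystal and on $\delta$.

Fix any $\sigma>1$. Choose a Gevrey cutoff $\chi$ of order $\sigma$, equal to one on the unit ball and zero outside the ball of radius two. Replace $w_x(\phi)$ by $\chi(\phi/\delta)w_x(\phi)$. Since $w_x=O(|\phi|^3)$, the new function has $\|w_x''\|=O(\delta)$, which is at most $\frac12$ for small $\delta$. The modified action satisfies (H1)–(H3) with $\alpha=\frac12$. The physical phase is exactly its distribution conditioned on $\mathcal B$.

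It remains to show that this conditioning has little effect. Let $\bar v=\langle v\rangle$ for the modified action. We have $\langle\nabla S\rangle=0$ and $\nabla S(0)=0$. By (16), each strain component has variance at most $2\Theta$. Hence

$$\tfrac12|\bar v|^2\le\bar v\cdot\nabla S(\bar v)=\big\langle\bar v\cdot(\nabla U(\bar v)-\nabla U(v))\big\rangle\le\tfrac12|\bar v|\,(2m\Theta\mathcal V)^{1/2}.$$

By periodicity, each value of $|L_x\bar v|$ is shared by a fraction at least $1/n_c$ of the sites. So (H2) gives $|L_x\bar v|^2\le2n_cm\Theta$. For $\Theta\le\delta^2/(8n_cm)$, inequality (16) and a union bound now yield

$$\pi(\mathcal B^c)\le2mNP\,e^{-\delta^2/(16m\Theta)}. \tag{19}$$

Conditioning moves each phase by at most this amount in total variation. Also, $\tilde O$ is at least one minus the total variation distance. Combining (19) with part 4 of Theorem 4 gives the following result.

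**Corollary 6.** *For two such crystals, any $a<1$ and sufficiently small $\Theta$, the mapping (9) with the best $k$ gives the confined phases an overlap*

$$\tilde O\ge1-C\sqrt{\beta N}\,e^{-c\,\Theta^{-a}}-CNP\,e^{-c/\Theta}.$$

*The constants depend on $a$, but not on $N$, $P$ or $T$.*

The cutoff does not bias the FED. With averages taken under the modified action, the ratio of the confined partition functions is exactly

$$\big\langle e^{-M}\,\mathbf 1_{\mathcal B_B}(\Phi(v))\big\rangle_A\big/\big\langle\mathbf 1_{\mathcal B_A}\big\rangle_A.$$

## 6 Conclusion

Matching normal modes gives overlap when $NT\ll1$, and Proposition 1 shows that affine mappings cannot improve this range in general. The mapping (9) extends it to $NT^{2k+1}\ll1$ at $k$ loops. With the best $k$ it extends to exponentially large $N$ for analytic interactions, and to stretched-exponentially large $N$ for Lennard-Jones crystals. The bounds hold globally, cover both phases and survive the limit of many time slices.

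The gain we have proved is in overlap and in the number of samples. Each evaluation is more expensive than for the FSM, and the constants have not been optimised. We have made no simulations, so whether the one-loop mapping saves computer time at a given state point remains to be tested.

## Appendix A: Proof of the flow equation

Let $\Gamma(z)=\sum_{\ell\ge0}z^\ell\Gamma_\ell$, as a formal power series in $z$. We need the standard identity [18]

$$\partial_s\Gamma(z)=\frac z2\,\mathrm{Tr}\Big[\Gamma''(z)\big(I+s\Gamma''(z)\big)^{-1}\Big]. \tag{A1}$$

For completeness we derive it from (4).

Expand $\mathbf G$ and the logarithm in powers of $s$. Expanding $\mathbf G$ inserts vertices of degree two into the edges. Expanding the logarithm produces the cycles, a cycle of length $j$ having $2j$ automorphisms. Thus

$$F:=-\Gamma(z)=\sum_g\frac{z^{\ell(g)}s^{n_E(g)}}{|\mathrm{Aut}\,g|}A_g^0.$$

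The sum is now over all connected bridgeless graphs, including the single vertex. The amplitude $A_g^0$ has the identity matrix on each edge. The Hessian $F''$ is the corresponding sum over graphs with two labelled external legs.

The derivative $\partial_sF$ is half the sum over graphs with one marked, oriented edge, from which the factor $s$ has been removed. Cut this edge, leaving two legs. Every bridge of the cut graph separates the two legs, since otherwise it would have been a bridge before the cut. The cut graph is therefore, in a unique way, a chain of $j\ge1$ bridgeless graphs with two legs each. Conversely, closing any such chain gives a bridgeless graph with one additional loop.

This correspondence identifies the automorphisms fixing the marked oriented edge with the automorphisms of the $j$ pieces that fix their legs. It therefore preserves the weights, and

$$\partial_sF=\frac z2\sum_{j\ge1}s^{j-1}\,\mathrm{Tr}\,(F'')^j.$$

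This is (A1) as a power series in $s$. For fixed $\varphi$, each coefficient of $z$ in (A1) is a rational function of $s$ with no pole in $[0,1]$. Hence (A1) holds on that whole interval.

## Appendix B: Bounds on bridgeless graphs

The following is a weighted version of the bound of Mingo and Speicher [19], and we use their idea of writing a graph sum as a product of operators. The weights supply one factor of $\Theta$ per loop.

Let $g$ be connected and bridgeless, with $\ell$ loops. Give each vertex $i$ a real function $f_i$ on $X$. Give each half-edge an index $a\in\{1,\dots,m\}$, and each edge $e$ a real matrix $B_e$ with $\|B_e\|\le1$. Define

$$\mathcal I=\sum_{(x_i)}\ \prod_i\tau f_i(x_i)\prod_{e=(i,j)}p_{x_i,a}\cdot B_e\,p_{x_j,a'},$$

where $a,a'$ are the indices at the two ends of $e$. Norms of functions on $X$ are taken with the weight $\tau$.

**Lemma B.** *For any vertex $o$, and any two distinct vertices $o,o'$, respectively,*

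$$|\mathcal I|\le\Theta^\ell\|f_o\|_1\prod_{i\ne o}\|f_i\|_\infty, \tag{B1}$$

$$|\mathcal I|\le\Theta^\ell\|f_o\|_2\|f_{o'}\|_2\prod_{i\ne o,o'}\|f_i\|_\infty. \tag{B2}$$

*Proof.* We begin with a single vertex. Let $\mathbf p_x$ be a tensor product of $j\ge1$ rows of $L_x$, with indices independent of $x$. For any tensor $\zeta$,

$$\sum_x\tau(\mathbf p_x\cdot\zeta)^2\le\Theta^{j-1}|\zeta|^2.$$

To see this, apply Cauchy–Schwarz in the last $j-1$ factors, and then apply (H2) in the first.

Let $\mathbf p'_x$ be another such product, of $j'\ge1$ rows. A further use of Cauchy–Schwarz gives

$$\Big\|\sum_x\tau f(x)\,\mathbf p'_x\mathbf p_x^{\mathsf T}\Big\|\le\Theta^{(j+j'-2)/2}\|f\|_\infty. \tag{B3}$$

Now let $\mathcal I_o(x)$ be the graph sum with $x_o=x$ held fixed and the factor $\tau f_o(x)$ omitted. We claim that

$$|\mathcal I_o(x)|\le\Theta^\ell\prod_{i\ne o}\|f_i\|_\infty. \tag{B4}$$

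We use induction on the number of edges. The claim is immediate for an isolated vertex and for a single self-loop.

Suppose that $g$ splits into two connected subgraphs $g_1\ni o$ and $g_2$, each with at least one edge, which share just one vertex $i$ and no edge. Both are bridgeless, and their loop numbers add. Summing over $g_2$, rooted at $i$, produces a function of $x_i$ that is bounded by the induction hypothesis. Absorb it into $f_i$, or take it outside the sum if $i=o$. The induction hypothesis for $g_1$ then gives (B4).

In the remaining case, $g$ has no self-loop and no cut vertex. Choose an edge $e_0=\{o,o_*\}$. By the $st$-numbering theorem [22], the vertices can be ordered with $o$ first and $o_*$ last, so that every other vertex has both an earlier and a later neighbour. Orient all edges forwards, except that $e_0$ returns from $o_*$ to $o$. Every vertex other than $o$ then has at least one incoming and one outgoing edge.

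Write $r_i$ for the degree of vertex $i$. We evaluate $\mathcal I_o(x)$ in three stages.

1. Start with the tensor product of the $r_o-1$ rows of $L_x$ on the edges leaving $o$.
2. Visit the other vertices in order. At each, apply the matrices $B_e$ (or their transposes) to its incoming edges, followed by the operator in (B3). Act as the identity on all other open edges.
3. Contract the last open edge, $e_0$, with the remaining row of $L_x$, through $B_{e_0}$.

The total power of $\Theta$ is

$$\frac{r_o}2+\sum_{i\ne o}\frac{r_i-2}2=n_E-n_V+1=\ell.$$

This proves (B4), and hence (B1).

For (B2), write $\mathcal I=\sum_{x,x'}\tau^2f_o(x)\mathcal K(x,x')f_{o'}(x')$. Fix $x$ and apply (B4) with $f_{o'}$ replaced by $\mathrm{sign}\,\mathcal K(x,\cdot)$. This gives

$$\sum_{x'}\tau|\mathcal K(x,x')|\le\Theta^\ell\prod_{i\ne o,o'}\|f_i\|_\infty.$$

The same bound holds with $x$ and $x'$ interchanged. Schur's test gives (B2). ∎

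## Appendix C: Perturbation theory for the mapping

### C.1 Counting graphs

Let $\ell\ge2$. By (H3), the vertex functions of a graph are bounded by $b^{r_i}(r_i!)^\sigma$. We first show that the graphs in (4) satisfy

$$\sum_g\frac1{|\mathrm{Aut}\,g|}\prod_ib^{r_i}(r_i!)^\sigma\le C^\ell(\ell!)^\rho. \tag{C1}$$

Since $\sum_i(r_i-2)=2\ell-2$, we have $n_V\le2\ell-2$ and $n_E\le3\ell-3$. Counting all pairings of half-edges bounds the left side of (C1) by

$$\sum_{n_V}\ \sum_{r_1,\dots,r_{n_V}}\frac{(2n_E-1)!!}{n_V!}\,b^{2n_E}\prod_i(r_i!)^{\sigma-1}.$$

There are at most $4^\ell$ ordered degree sequences in this sum. Since $n_E-n_V=\ell-1$,

$$\frac{(2n_E-1)!!}{n_V!}\le2^{n_E}\frac{n_E!}{n_V!}\le4^{n_E}\,\ell!.$$

Since $r!\le2^r(r-2)!$,

$$\prod_ir_i!\le4^{n_E}(2\ell-2)!\le4^{n_E+\ell}(\ell!)^2.$$

Together these give (C1), with $\rho=1+2(\sigma-1)$.

### C.2 Derivatives of the loop coefficients

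There is a constant $C_0\ge1$ with the following property. Put $\gamma_\ell=C_0^{\ell+1}(\ell!)^\rho\Theta^\ell$. Then for every $\ell\ge0$, every unit vector $e$ and every complex matrix $B$ with $\|B\|\le1$,

$$\|\Gamma_\ell''\|\le\gamma_\ell,\qquad|\mathrm{Tr}\,B\Gamma_\ell''|\le\gamma_\ell\,\Theta\,\mathcal V,\qquad|\mathrm{Tr}\,B\,\partial_e\Gamma_\ell''|\le\gamma_\ell\,\Theta\sqrt{\mathcal V}. \tag{C2}$$

To prove this, note that $\partial_e\mathbf G=-\mathbf G(\partial_eU'')\mathbf G$. A derivative of an amplitude therefore either attaches a leg to an existing vertex, or subdivides an edge with a new vertex carrying the leg. Both operations preserve the loop number and keep the graph connected and bridgeless.

For $\ell=1$ we start from $\partial_e\Gamma_1=\frac12\mathrm{Tr}(\mathbf G\,\partial_eU'')$, which is a single self-loop. For $\ell=0$ the graph is a single vertex.

Taking up to three derivatives produces at most $(5\ell+1)^3$ terms per graph, each with at most $3\ell$ edges. Each derivative increases the product of the vertex bounds by a factor at most $C(2\ell+3)^\sigma$. The edge norms contribute at most $\alpha^{-3\ell}$, and the sums over strain components at most $m^{6\ell+3}$. All of these factors can be absorbed in $C_0^{\ell+1}$.

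A leg in direction $e$ multiplies its vertex function by $x\mapsto p_{x,a}\cdot e$. By (H2), this function has $L^2$ norm at most $1$, and hence $L^1$ norm at most $\sqrt{\mathcal V}$. The three bounds now follow from (C1) and Lemma B.

- For $\Gamma_\ell''$ evaluated on two unit vectors, use (B2) if the legs are at different vertices. If they are at the same vertex, use (B1) and Cauchy–Schwarz.
- For $\mathrm{Tr}\,B\Gamma_\ell''$, treat the real and imaginary parts of $B$ separately. The trace joins the two legs by a new edge, giving a bridgeless graph with $\ell+1$ loops. Use (B1) with $\|1\|_1=\mathcal V$.
- For $\mathrm{Tr}\,B\,\partial_e\Gamma_\ell''$, join two legs in the same way. Use (B1) at the vertex carrying the third leg.

### C.3 Proof of Lemma 2

Take $C_1=4C_0^2/\alpha$. For complex $z$ with $|z|\le1/\varepsilon$, the inequality $\ell!\le k^\ell$ gives

$$\sum_{\ell=1}^k|z|^\ell\gamma_\ell\le C_0\sum_{\ell\ge1}(C_0/C_1)^\ell\le\frac\alpha2. \tag{C3}$$

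Taking $z=1$ proves the two Hessian bounds of the lemma.

Now put

$$\mathbf A(z)=\sum_{\ell=0}^kz^\ell\Gamma_\ell'',\qquad\mathbf Q(z)=(I+s\mathbf A(z))^{-1},\qquad h(z)=\tfrac12\mathrm{Tr}\,\mathbf Q(z)\mathbf A(z).$$

By (C3) and $I+sU''\ge\alpha I$, the matrix $\mathbf Q$ is analytic on $|z|\le1/\varepsilon$, with $\|\mathbf Q\|\le2/\alpha$. Differentiating in $\varphi$ gives $\partial_eh=\frac12\mathrm{Tr}(\mathbf Q^2\,\partial_e\mathbf A)$. Apply (C2) with $B$ proportional to $\mathbf Q$ and to $\mathbf Q^2$, and sum using (C3). On the whole disc we obtain

$$|h|\le C\,\Theta\,\mathcal V,\qquad|\partial_eh|\le C\,\Theta\sqrt{\mathcal V}. \tag{C4}$$

Write $h(z)=\sum_jh_jz^j$. For $j<k$, the coefficient $h_j$ is unaffected by the truncation, so (A1) gives $h_j=\partial_s\Gamma_{j+1}$. Since $\partial_s\Gamma_0=0$,

$$D_s=\sum_{j<k}h_j-h(1)=-\sum_{j\ge k}h_j.$$

Cauchy's estimate applied to (C4) gives $|h_j|\le C\Theta\mathcal V\varepsilon^j$ and $|\partial_eh_j|\le C\Theta\sqrt{\mathcal V}\varepsilon^j$. Summing over $j\ge k$, with $\varepsilon\le\frac12$, completes the proof. ∎

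## Appendix D: The limit of affine mappings

We prove Proposition 1. In the coordinates $v_x=d_x/\sqrt T$, phase $A$ is a product of $N$ copies of

$$\pi_1(v)\propto\exp\Big[-\frac{v^2}2-\frac{\sqrt Tv-\sin(\sqrt Tv)}{2T}\Big].$$

For an affine mapping, $q$ is Gaussian, and so are its successive one-dimensional conditional densities. The harmonic mean is at most the geometric mean. Integrating out the coordinates one at a time, starting with the last, therefore gives

$$\tilde O\le\int\sqrt{\pi_Aq}\le\mathcal A^N,\qquad\mathcal A=\sup_{q_1}\int\sqrt{\pi_1q_1},$$

where $q_1$ ranges over one-dimensional Gaussians. It suffices to show that $1-\mathcal A\ge cT$ for small $T$.

Suppose not. Then there is a sequence $T\to0$, with Gaussians $q_1$, for which $\|\sqrt{\pi_1}-\sqrt{q_1}\|_2=o(\sqrt T)$. Both densities converge to the standard Gaussian, and both have bounded sixth moments. By Cauchy–Schwarz, their first three moments differ by $o(\sqrt T)$, and hence so do their third cumulants.

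The third cumulant of $q_1$ is zero. The cubic term in the exponent of $\pi_1$ is $-\sqrt Tv^3/12$, so the third cumulant of $\pi_1$ is $-\frac12\sqrt T+O(T)$. This is a contradiction. ∎
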